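# Short necklaces in hyperbolic 3-manifolds of low cusp volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai, Haraway, Meyerhoff, Thurston and Yarmola proved that a hyperbolic 3-manifold with a maximal cusp of volume at most 2.62 is a Dehn filling of one of 16 census manifolds. Their proof joins two machine computations by a long study of horoball necklaces. We replace that study by a short elementary argument. The two computations are quoted, so the result is a simplification of their proof and not an independent one. For cusp volume at most 1.9 we also replace the larger computation.

## 1 Introduction

A recurring theme in the study of hyperbolic 3-manifolds is that small geometry forces simple topology. For a cusped manifold, a natural measure of size is the volume of a maximal horocusp. Adams [Ad87] and Cao–Meyerhoff [CM01] bounded this volume from below by packing arguments. Agol [Ag10] showed that volume less than $\pi$ forces a relation in a certain three-generator subgroup, and described a search for such relations. Gabai, Haraway, Meyerhoff, Thurston and Yarmola carried out the search and obtained the following classification. Throughout, manifolds are orientable, cusps have rank two, and a filling may be empty.

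**Theorem 1.1** [GHMTY]. *If a complete hyperbolic 3-manifold $Y$ has a cusp containing no embedded horocusp of volume greater than $2.62$, then $Y$ is a Dehn filling of a manifold in Table 1.*

| | | | | | | | |
|---|---|---|---|---|---|---|---|
| s596 | s647 | s774 | s776 | s780 | s782 | s785 | v2124 |
| v2355 | v2533 | v2644 | v2731 | v3108 | v3127 | v3211 | v3376 |

*Table 1. The sixteen manifolds.*

Write $Y=\mathbb H^3/\Gamma$, where the volume may be infinite. Let $\kappa$ be a maximal horocusp, $H$ a lift of $\kappa$, and $\Pi\cong\mathbb Z^2$ the stabilizer of $H$. Choose $g\in\Gamma$ with $gH$ tangent to $H$, and map $\mathfrak F=\Pi*\langle G\rangle$ to $\Gamma$ by $G\mapsto g$. A *relation* is a nontrivial element of the kernel. The *$g$-length* of an element of $\mathfrak F$ is the number of letters $G^{\pm1}$ in its reduced form.

Following [GHMTY], attach a 1-handle to $T^2\times[0,1]$ along two discs in $T^2\times1$, its *feet*. Then attach a 2-handle that passes $k$ times over the 1-handle. The result is a *necklace-$k$ manifold*, with *preferred torus* $T^2\times0$. The attaching curve cuts the complement of the feet in $T^2\times 1$ into *lakes*. The manifold is *full* if all its lakes are discs.

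The geometric content of Theorem 1.1 is the next statement, a form of the necklace theorem of [GHMTY]. Our main contribution is a new proof of it.

**Theorem 1.2.** *Suppose the least $g$-length of a relation is $k\le7$. Then $k\ge4$, and $Y$ is the interior of a filling of a full necklace-$k$ manifold whose preferred torus corresponds to $\kappa$.*

**Remarks.**

(i) To pass from Theorem 1.2 to Theorem 1.1 we quote two computer verifications from [GHMTY], stated as Propositions 2.1 and 4.1. The first produces the relation, and the second matches necklace manifolds with census names. We have neither rerun nor replaced them, and the first is a substantial part of the difficulty of Theorem 1.1. In this respect the paper falls short of a self-contained proof. Nothing else from [GHMTY] is assumed.

(ii) Section 5 produces the relation by hand when $\operatorname{vol}(\kappa)\le1.9$.

Here is the plan for Theorem 1.2. A shortest relation gives a cycle of tangent horoballs, joined by geodesics called ties. We need a disc that spans the cycle and misses all other ties. A parity argument shows that a tie with neither end on the cycle misses its convex hull. We then exhibit the disc as a union of at most seven geodesic triangles. The loop theorem turns it into a 2-handle, and minimality of the relation gives fullness. All the estimates come from one law of cosines.

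This removes the unknotting criteria, escape planes, three-eyes lemma and optimization arguments of [GHMTY, §4 and Appendix B]. It also removes their appeals to the classification of Mom structures [GMM11] and to the case analysis of Adams and Knudson [AK13], who treated cycles of length at most six.

Several ideas are inherited. The parity argument, the bisector argument in Lemma 3.6, Lemmas 3.8 and 3.9, and the shortening of a structure that is not full all have counterparts in [GHMTY]. The count in Lemma 3.8 is also in [GMY18]. The replacement of knot exteriors by solid tori is used in [GMM11], and the bound $k\geq4$ goes back to [Ad95] and [CM01]. We use Penner's $\lambda$-lengths [Pe87] and the description of horoballs by vectors in $\mathbb C^2$, for which see [Ma23].

## 2 The parameter space

The first quoted result is a statement about matrices. It is verified in [GHMTY, §2], in conjugate coordinates, by dividing a compact parameter space into about $1.4\times10^9$ boxes.

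**Proposition 2.1** (computer verification, [GHMTY]). *Let $\Pi$ be a lattice of translations of $\mathbb C$, of covolume at most $5.24$, whose nonzero elements have length at least $1$. Let $g\in\mathrm{PSL}_2\mathbb C$ have lower left entry of modulus $1$. Then there is $w\in\Pi*\langle G\rangle$ whose image has lower left entry of modulus less than $1$, and such that either this image is not a translation or $w$ has $g$-length between $1$ and $7$.*

**Corollary 2.2.** *If $\operatorname{vol}(\kappa)\le2.62$, there is a relation of $g$-length at most $7$.*

*Proof.* Take $H$ to be the region above height $1$ in upper half-space. Then $\Pi$ has covolume $2\operatorname{vol}(\kappa)$. The horoballs in $\Pi gH$ have diameter $1$ and disjoint interiors, so Proposition 2.1 applies. If the image of $w$ had lower left entry $c\ne0$, then $wH$ would have diameter $|c|^{-2}>1$ and would overlap $H$. So $w$ maps to some $p\in\Pi$, and $p^{-1}w$ is the required relation. ∎

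## 3 Necklaces

In this section we prove Theorem 1.2. *Horoball* will mean a lift of $\kappa$, and $[U,V,\dots]$ is the convex hull in $\mathbb H^3$ of the centres of $U,V,\dots$.

### 3.1 Ties and necklaces

A *tie* is a $\Gamma$-translate of $[H,gH]$, and its *ends* are the two horoballs it joins. An element of $\Gamma$ preserving a tie fixes the point of tangency, and so is trivial. Hence $\Gamma$ permutes the ties simply transitively, and they carry an invariant orientation.

Horoballs and ties are the vertices and edges of the *tie graph*. A *necklace* is an embedded cycle in this graph, and its vertices are *beads*. The Bass–Serre tree of $\mathfrak F$ covers a component of the tie graph, with deck group $\ker(\mathfrak F\to\Gamma)$. So $k$ is the least number of beads in a necklace.

Fix a necklace $\eta=(N_0,\dots,N_{k-1})$, with indices modulo $k$, and put $e_i=[N_i,N_{i+1}]$. By minimality $\eta$ has no *chords*, that is, no tie joins two nonconsecutive beads.

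**Lemma 3.1** (Rotation). *If $k=3$ or $6$, no Möbius transformation takes the centre of each bead to the centre of the next. In particular $k\ge4$.*

*Proof.* Centre $H$ at $\infty$. Attach to the horoball $\gamma H$ the first column of $\gamma$, a vector in $\mathbb C^2$ that is well defined up to sign. Let $v_i$ be the vector of $N_i$. The ties form one orbit, so $\det(v_i,v_{i+1})$ is independent of $i$ up to sign.

Suppose $R\in\mathrm{SL}_2\mathbb C$ advances the centres, so that $Rv_i=\zeta_iv_{i+1}$. Then $\zeta_i\zeta_{i+1}=\pm1$, and hence $R^2v_i=\pm v_{i+2}$. Two of $e_0,e_2,e_4$ point the same way around $\eta$. So for some $i$ there is $\gamma\in\Gamma$ with $\gamma N_i=N_{i+2}$ and $\gamma N_{i+1}=N_{i+3}$. Now $R^{-2}\gamma$ has determinant $1$ and fixes $v_i,v_{i+1}$ up to sign, so $\gamma=\pm R^2$. This element has order three in $\mathrm{PSL}_2\mathbb C$, but $\Gamma$ is torsion-free.

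The last assertion holds because any three points can be cyclically permuted by a Möbius transformation. ∎

### 3.2 Visual angles

For distinct horoballs put $\lambda(U,V)=e^{d(U,V)/2}$. Thus $\lambda\geq1$, with equality exactly for tangent horoballs. The *view from $A$* is a choice of upper half-space coordinates in which $A$ is the region above height $1$. In it, $U$ has diameter $\lambda(U,A)^{-2}$ and a centre $z_U\in\mathbb C$, and
$$\lambda(U,V)=|z_U-z_V|\,\lambda(U,A)\lambda(V,A).$$
*Projection* means vertical projection to $\mathbb C$. Geodesic triangles project onto Euclidean ones. By placing a vertex at $\infty$, one sees that a geodesic issuing from an ideal vertex of a triangle can meet the triangle only by being a side or by meeting the opposite side.

Let $t=[A,B]$ be a tie, and take the view from $A$ with $z_B=0$. For $U,V\ne A,B$, let $\theta_t(U,V)\in[0^\circ,180^\circ]$ be the angle between $z_U$ and $z_V$ at $0$. Since $|z_U|=\lambda(U,B)/\lambda(U,A)$, the law of cosines gives
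$$\lambda(U,V)^2=x^2+y^2-2xy\cos\theta_t(U,V),\tag{1}$$
where $x=\lambda(U,A)\lambda(V,B)$ and $y=\lambda(U,B)\lambda(V,A)$. This is symmetric in $A$ and $B$. Put $m_t(U)=\max\{\lambda(U,A),\lambda(U,B)\}$, and write $\theta_t(s)=\theta_t(U,V)$ for a tie $s=[U,V]$.

**Lemma 3.2** (Visual angle). *Let $\theta=\theta_t(U,V)$.*

(a) *$\lambda(U,V)\ge2\sin(\theta/2)$.*

(b) *If $U,V$ are tangent, then $\sin\theta\le1/m_t(U)$ and $\theta\le60^\circ$. Moreover $\theta=60^\circ$ exactly when both are tangent to $A$ and $B$.*

(c) *Ties $s,t$ with no common end satisfy $\theta_t(s)=\theta_s(t)$.*

*Proof.* Rewrite (1) as $\lambda^2=(x-y)^2+4xy\sin^2(\theta/2)$, and note that $x,y\ge1$. This gives (a) and the statements about $60^\circ$. The bound on $\sin\theta$ is the law of sines for the triangle with sides $1,x,y$. For (c), exchanging $s$ and $t$ preserves $\{x,y\}$. ∎

In particular distinct ties are disjoint, since two that crossed would have angle $180^\circ$.

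**Lemma 3.3** (Paths). *Let $V_0,\dots,V_r$ be an embedded path in the tie graph that avoids the ends of $t=[A,B]$. Call $\sum\theta_t(V_i,V_{i+1})$ its turning.*

(a) *If $t$ meets $[V_0,\dots,V_r]$, the turning is at least $180^\circ$. If also $r\le3$, then $r=3$ and the path is a* half hexagon *about $t$: every $V_i$ is tangent to $A$ and $B$, and the centres are consecutive vertices of a regular hexagon about $0$. In that case $\lambda(V_0,V_3)=2$ and $t$ meets $[V_0,V_3]$.*

(b) *If $r=4$ and the turning is at least $180^\circ$, then $\lambda(A,V_1)\lambda(A,V_2)<3$.*

*Proof.* In (a), the centres lie in no open half-plane bounded by a line through $0$. The claims then follow from Lemma 3.2(b).

In (b), suppose the product is at least $3$, and let $a\ge\sqrt3$ be the larger factor. The two ties at the corresponding vertex have angle at most $\arcsin(1/a)$. If $a>2$, the turning is less than $30^\circ+30^\circ+60^\circ+60^\circ$. If $a\le2$, the other factor is at least $3/2$, and the turning is at most
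$$2\arcsin(1/\sqrt3)+\arcsin(2/3)+60^\circ<174^\circ.$$
Both cases contradict the hypothesis. ∎

**Lemma 3.4** (Triangles). *Let $[V,V']$ be a tie. If a tie $t$ with no end among $U,V,V'$ meets $[U,V,V']$, then $\lambda(U,V)\lambda(U,V')\ge3$.*

*Proof.* The three angles about $t$ sum to $360^\circ$, and $\theta_t(V,V')\le60^\circ$. So each of the other two is at least $120^\circ$. Apply Lemma 3.2(a). ∎

### 3.3 Shortest necklaces are unblocked

Say that a tie *blocks* $\eta$ if it meets $[N_0,\dots,N_{k-1}]$ and neither of its ends is a bead.

**Proposition 3.5.** *No tie blocks $\eta$.*

In the next four lemmas we suppose that $t=[A,B]$ blocks $\eta$. Take the view from $A$ with $z_B=0$, and let $P$ be the closed polygon formed by the projections of the $e_i$. The lemmas apply equally with $A$ and $B$ exchanged, and to all translates of the pair $(\eta,t)$.

**Lemma 3.6** (Winding). *We have $k=7$, and the argument is strictly monotone along $P$ and changes by $360^\circ$. Hence $P$ is simple, any four consecutive ties of $\eta$ have turning at least $180^\circ$, and $\lambda(N_i,N_{i+3})\ge\sqrt3$ for all $i$.*

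*Proof.* Suppose first that $P$ has winding number zero about $0$. As $t$ meets the hull, a continuous argument along $P$ fills an interval of length at least $180^\circ$. Beads attaining the two extremes are joined by at most three ties of $\eta$, which must form a half hexagon. Say its beads are $N_0,\dots,N_3$, with arguments $0^\circ,60^\circ,120^\circ,180^\circ$. Then all arguments lie in $[0^\circ,180^\circ]$, and $k\ge6$.

The bead $N_4$ is tangent to $N_3$ and does not overlap $N_2$, which has the same diameter as $N_3$. So its centre is at least as close to $z_{N_3}$ as to $z_{N_2}$, and its argument is at least $150^\circ$. Likewise $N_{k-1}$ has argument at most $30^\circ$. The $k-5$ ties from $N_4$ to $N_{k-1}$ must therefore be two ties of angle $60^\circ$, with $N_4$ at exactly $150^\circ$. Then $N_4$ is tangent to $A$ and $B$, and $\lambda(N_3,N_4)=2\sin15^\circ<1$, which is impossible.

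So we may assume that the signed angles of the $e_i$ sum to $360^\circ$, and $k\ge6$. If $k=6$, the centres form a regular hexagon, contrary to Lemma 3.1. Thus $k=7$. If some signed angle were not positive, it would be $0^\circ$ and the other six would be $60^\circ$. But then all beads would be tangent to $A$ and $B$, making that angle $60^\circ$ too.

Finally, three consecutive angles sum to between $120^\circ$ and $180^\circ$. This and Lemma 3.2(a) give the remaining claims. ∎

**Lemma 3.7** (Curtain). *Let $s\ne e_i$ be a tie that does not end at $A$.*

(a) *$s$ misses the vertical triangle $\Delta_i=[A,N_i,N_{i+1}]$.*

(b) *If the projections of $s$ and $e_i$ (endpoints included) meet away from the centre of a common end, then $e_i$ meets the vertical triangle over $s$.*

*Proof.* By Lemmas 3.6 and 3.3(b), $\lambda(A,N_j)\lambda(A,N_{j+1})<3$ for all $j$. So by Lemma 3.4, a tie that meets $\Delta_j$ ends at a vertex of $\Delta_j$. Suppose $s$ meets $\Delta_i$ and ends at $N_i$, say. Then $s$ meets $[A,N_{i+1}]\subset\Delta_{i+1}$. As $\eta$ has no chords, $s$ ends at no vertex of $\Delta_{i+1}$, a contradiction. This proves (a).

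In (b), one of the two ties passes over the other or over one of its endpoints. By (a), the upper one is $e_i$. ∎

**Lemma 3.8** (Two eyes). *No tie other than $t$ blocks $\eta$. In particular, $t$ is the only vertical tie whose foot is inside $P$.*

*Proof.* Suppose $s\ne t$ also blocks $\eta$. By Lemma 3.6, $\eta$ winds around $s$. If $s$ does not end at $A$, the triangles $\Delta_i$ contract $\eta$ in the complement of $s$, which is impossible.

So $s$ is vertical, and we may take its foot to be a real number $d\ge1$. Let $\mathcal L$ and $\mathcal R$ be the sets of sides of $P$ that meet $\{\operatorname{Re}z<0\}$ and $\{\operatorname{Re}z>d\}$ respectively. They are disjoint, since each side has length at most $1$. Each has at least three members, by Lemma 3.2(b). So one of them, say $\mathcal L$, has exactly three. These form a half hexagon about $t$ with endpoints $\pm\sqrt{-1}$. The two sides adjacent to it belong to neither set. This leaves at most two for $\mathcal R$, a contradiction. ∎

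**Lemma 3.9** (No spokes). *No tie joins an end of $t$ to a bead of $\eta$.*

*Proof.* Suppose $[A,N_0]=ft$ with $f\in\Gamma$. This tie blocks $\eta'=f\eta$. So in the view from $A$, the necklace $\eta'$ projects to a simple polygon $P'$ enclosing $z_{N_0}$. By Lemma 3.7(b) for $\eta$ and Lemma 3.7(a) for $\eta'$, the set $P\cap P'$ is the projection of the common subgraph of $\eta$ and $\eta'$.

Any two common beads are joined in each necklace by a path of at most three ties. These paths coincide, since no necklace has fewer than seven beads. So $P\cap P'$ is empty or connected, and therefore $P\setminus P'$ is connected. As $P\setminus P'$ contains $z_{N_0}$, it lies inside $P'$. Hence $P'$ also encloses $0$, contrary to Lemma 3.8 for $\eta'$. ∎

*Proof of Proposition 3.5.* Suppose $t$ blocks $\eta$. For a tie $s=ft$ having no end in common with $t$, put $s^*=f^{-1}t$. This is an involution on the set of such ties, and it has no fixed point because $\Gamma$ is torsion-free. By Lemma 3.2(c),
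$$\theta_t(s^*)=\theta_s(t)=\theta_t(s).$$
We obtain a contradiction by finding an invariant set of odd size.

*Case 1: $m_t(N_i)<\sqrt3$ for all $i$.* We show that the seven ties of $\eta$ form an invariant set. It suffices to treat $e_0=ft$, which blocks $\eta'=f\eta$.

The necklaces $\eta$ and $\eta'$ share no bead. Indeed, $N_0$ and $N_1$ are the ends of $e_0$, while $N_2$ and $N_6$ are excluded by Lemma 3.9. Each bead of $\eta'$ has $m_{e_0}<\sqrt3$. This excludes $N_3,N_4,N_5$, because $\lambda(N_0,N_3)$, $\lambda(N_0,N_4)$ and $\lambda(N_1,N_5)$ are at least $\sqrt3$ by Lemma 3.6.

In the view from $N_0$, the polygon of $\eta'$ encloses $z_{N_1}$. By Lemma 3.8 it does not enclose $z_{N_6}$. So for some $1\le j\le5$, the projection of $e_j$ meets that of a tie $s$ of $\eta'$. By Lemma 3.7(b) for $\eta'$, the tie $s$ meets $[N_0,N_j,N_{j+1}]$. Thus $s$ blocks $\eta$, and $s=t$ by Lemma 3.8. So $t$ belongs to $f\eta$, which says that $e_0^*$ belongs to $\eta$.

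*Case 2: $m_t(N_0)\ge\sqrt3$, after relabelling.* Let $\varphi=\arcsin(1/\sqrt3)\approx35.26^\circ$ and $\theta_0=120^\circ-2\varphi\approx49.47^\circ$. Call a tie $s$ *wide* if $\theta_t(s)\ge\theta_0$. The ties $e_6,e_0$ have angle at most $\varphi$, so they are not wide. Since the seven angles sum to $360^\circ$, the ties $e_1,\dots,e_5$ are wide. We show that there are no other wide ties.

We have $\sin\theta_0=(\sqrt3+2\sqrt2)/6>0.76>3^{-1/4}$. By Lemma 3.2(b), every end of a wide tie has $m_t<3^{1/4}$. It follows that

$(*)$ *if $U,V$ are ends of wide ties and $\theta_t(U,V)\le30^\circ$, then $U=V$.*

Otherwise (1) would give $1\le x^2+y^2-\sqrt3\,xy$ with $x,y\in[1,\sqrt3)$. But this strictly convex function takes the values $2-\sqrt3,\ 1,\ 1,\ 6-3\sqrt3$ at the corners of $[1,\sqrt3]^2$, so it is less than $1$ on $[1,\sqrt3)^2$.

The directions of $N_1,\dots,N_6$ cut the circle into five arcs of at most $60^\circ$ and one arc of less than $71^\circ$. Let $[U,U']$ be wide, and suppose $U$ is not one of these six beads. By $(*)$, its direction lies in the last arc, between $30^\circ$ and $41^\circ$ from each endpoint. The direction of $U'$ is between $49^\circ$ and $60^\circ$ from that of $U$. So $8^\circ<\theta_t(U',N)<30^\circ$ for $N=N_1$ or $N_6$, contrary to $(*)$.

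Hence both ends of a wide tie are beads. As $\eta$ has no chords, the wide ties form an invariant set of size five. ∎

### 3.4 Shortest necklaces bound discs

Call a geodesic triangle *clear* if every tie that meets it is a tie of $\eta$ and is one of its sides. The discs in this subsection need not be embedded.

**Lemma 3.10** (Short paths). *Let $V_0,\dots,V_r$ be a subpath of $\eta$, with $r=2$ or $3$. If $\sigma=[V_0,V_r]$ meets no tie, then the path and $\sigma$ bound a disc made of at most three clear triangles.*

*Proof.* Let $s$ be a tie meeting $[V_0,\dots,V_r]$. By Lemma 3.3(a) it ends on the path. If its only end on the path were $V_0$, it would meet $[V_1,\dots,V_r]$, contrary to the same lemma. The same holds for $V_r$. So $s$ ends at an interior vertex of the path. When $r=2$, such a tie is a side of $[V_0,V_1,V_2]$ or meets $\sigma$, so this triangle is clear.

Let $r=3$, and take the view from $V_1$ with $z_{V_2}=0$. Then $|z_{V_0}|\ge1\ge|z_{V_3}|$. So the closure of $\sigma$ contains a point $q$ of the unit sphere about $0$. We use the triangles
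$$[V_0,V_1,q],\qquad[V_1,V_2,q],\qquad[V_2,V_3,q],$$
discarding the degenerate one if $q$ is an endpoint of $\sigma$.

The tie $[V_1,V_2]$ could meet the first or third triangle only by meeting $\sigma$. Any other tie ending at $V_1$ is vertical, with foot of modulus at least $1$. So it misses the closed unit half-ball, which contains the third triangle and the side $[V_2,q]$. It also misses $\sigma$. Hence it can meet the first two triangles only as a side, and that side is $[V_0,V_1]$ because $\eta$ has no chords.

Inversion in the unit sphere fixes $q$ and exchanges $V_1$ with $V_2$. So the same argument applies to ties ending at $V_2$. ∎

**Proposition 3.11.** *The necklace $\eta$ bounds a disc made of at most seven clear triangles.*

*Proof.* *Case 1: $k\le6$.* Put $r=\lfloor k/2\rfloor$, and label the beads so that $\lambda(N_0,N_r)$ is least among the $\lambda(N_i,N_{i+r})$. By Lemma 3.10 it suffices to show that no tie meets $[N_0,N_r]$.

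Suppose $s$ does. By Proposition 3.5 it ends at a bead $N_j$, and it does not end at $N_0$ or $N_r$. As $\eta$ has no chords, one of the two subpaths from $N_0$ to $N_r$ avoids both ends of $s$. By Lemma 3.3(a) this subpath is a half hexagon about $s$. It contains $N_{j+r}$, so $\lambda(N_j,N_{j+r})=1<2=\lambda(N_0,N_r)$. This contradicts the labelling.

*Case 2: $k=7$.* Put $p_i=\lambda(N_i,N_{i+3})\lambda(N_i,N_{i+4})$, and label the beads so that $p_0$ is least. We show that $\Delta=[N_0,N_3,N_4]$ is clear. Lemma 3.10 then supplies the rest of the disc.

Suppose a tie $s\ne e_3$ meets $\Delta$. It ends at a bead, by Proposition 3.5. Up to the symmetry $i\mapsto-i$ there are three possibilities.

- *$s$ ends at $N_0$.* Then $s$ is a chord or meets $e_3$. Both are impossible.
- *$s$ ends at $N_3$.* Then $s$ meets $[N_0,N_4]$, so $N_4,N_5,N_6,N_0$ is a half hexagon about $s$. This gives $p_3=1$ and $p_0\ge2$.
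- *$s$ ends at $N_j$ with $j=5$ or $6$, and at no vertex of $\Delta$.* Then $p_0\ge3$ by Lemma 3.4. The path $N_0,\dots,N_4$ avoids the ends of $s$ and has turning at least $180^\circ$ about it. Lemma 3.3(b), applied to this path if $j=5$ and to its reverse if $j=6$, gives $p_j<3$.

The last two possibilities contradict the choice of $p_0$. ∎

### 3.5 From the disc to a full necklace manifold

We use the loop theorem in the following form; see [St60] and [He76, Chapter 4].

**Loop theorem.** *Let $S$ be a boundary component of a 3-manifold $X$, let $\mathcal N\subset\pi_1S$ be a normal subgroup, and let $\mu\subset S$ be a simple closed curve. Suppose a loop in $S$ is null-homotopic in $X$, is not in $\mathcal N$, and crosses $\mu$ in $n$ points. Then some properly embedded disc has boundary in $S$ that is not in $\mathcal N$ and crosses $\mu$ in at most $n$ points.*

The bound on crossings comes with the usual tower proof. At the top of the tower the loop is a generic closed curve on a sphere. Its image has no separating edge, so the boundary of a complementary region uses each edge at most once. The surgeries made on the way down only discard or reverse subarcs.

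*Proof of Theorem 1.2.* We have $k\ge4$ by Lemma 3.1.

*Step 1: the 2-handle.* The ties project to a properly embedded geodesic in $Y$. Let $M$ be the union of a small horocusp in $\kappa$ and a thin tube about the rest of this geodesic. Then $\pi_1M=\mathfrak F$, and $S=\partial M$ has genus two. Let $\mu\subset S$ be a meridian of the tube, and put $X=Y\setminus\operatorname{int}M$.

Choose the horocusp so small that its lifts meet the triangles of Proposition 3.11 only near their ideal vertices. What remains of the triangles is compact. So we can choose the tube so thin that its lifts meet what remains only along the $e_i$. The truncated disc then maps to $X$. Its boundary crosses $\mu$ in $k$ points and follows $\eta$, so it represents a relation.

Apply the loop theorem with $\mathcal N=\ker(\pi_1S\to\mathfrak F)$. We obtain an embedded disc $D\subset X$ whose boundary represents a relation and crosses $\mu$ at most $k$ times. By minimality it crosses exactly $k$ times and spells a cyclically reduced word.

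Add a neighbourhood of $D$ to $M$ and remove a still smaller open horocusp $\kappa_0$. The result is a necklace-$k$ manifold $W\subset Y$. Since $\partial D$ is essential in $S$, the boundary of $W$ consists of the preferred torus and one or two other tori.

*Step 2: the complement.* A torus in a hyperbolic 3-manifold bounds a cusp neighbourhood, a solid torus, or a knot exterior contained in a ball. For a non-preferred torus $T\subset\partial W$, call this region $E_T$. It cannot contain $W\cup\kappa_0$, which contains a cusp and whose fundamental group has nonabelian image in $\Gamma$. So $Y$ is the union of $W\cup\kappa_0$ and the regions $E_T$.

A knot exterior in a ball can be replaced by a solid torus so that the ball remains a ball. This changes neither the homeomorphism type of $Y$ nor the image of $\pi_1W$, so we may treat the tori in turn. Hence $Y$ is the interior of a filling of $W$.

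*Step 3: fullness.* We return to the original embedding of $W$, and identify the lakes with the components of $S\setminus(\mu\cup\partial D)$. Suppose that a lake contains a simple closed curve $\alpha$ bounding no disc in that lake.

If $\alpha$ bounds a disc in $T^2\times1$, this disc contains a foot of the 1-handle. If it contains only one foot, the word of $\partial D$ is not cyclically reduced. If it contains both, the word is conjugate to a nonzero power of some $pG$ with $p\in\Pi$, and $\Gamma$ has torsion. So $\alpha$ is essential in $T^2\times1$. It represents a primitive element of $\Pi$, which is not a proper power in $\Gamma$.

The curve $\alpha$ lies on a non-preferred torus $T$. It is nontrivial in $Y$ and is not homotopic into a second cusp. So $E_T$ is a solid torus, and $\alpha$ is a longitude of it.

Consider the graph on $T$ whose vertices are the copies of $D$ in $T$ and whose edges are the arcs of $\mu$ in $T$. It has at most $k$ edges and misses $\alpha$. We claim that it has exactly $k$ edges, all of them loops parallel to $\alpha$.

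If not, some arc across the annulus $T\setminus\alpha$ misses the vertices and crosses fewer than $k$ edges, each once. To find it, take a simple path in the dual graph, avoiding one edge that is not such a loop if there is one. Close up the arc near $\alpha$, twisting along $\alpha$ as needed, to get a curve homotopic to a meridian of $E_T$. This curve lies in $S$ and is trivial in $\Gamma$. It is nontrivial in $\mathfrak F$, since it crosses $\alpha$ once and intersection with the vertical annulus from $\alpha$ out the cusp defines a homomorphism $\pi_1M\to\mathbb Z$. So it represents a relation of $g$-length less than $k$. This contradiction proves the claim.

Thus $T$ contains both copies of $D$, each carrying essential loops, and no edge joins them. So a second lake contains a curve $\alpha'$ parallel to $\alpha$ on $T$. The curves $\alpha,\alpha'$ are essential in $T^2\times1$ and cut it into two annuli. Each annulus contains a foot, because the two lakes are different.

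Join $\alpha\times[0,1]$ to $\alpha'\times[0,1]$ by an annulus in $E_T$. The result is a properly embedded annulus in $Y\setminus\kappa_0$, and a suitable loop through the 1-handle crosses it exactly once. On the other hand, the two boundary lines of a lift of this annulus are invariant under the same parabolic, so they lie on the same horosphere. The annulus is therefore homotopic into $\partial\kappa_0$ relative to its boundary, and every loop crosses it an even number of times. This contradiction shows that $W$ is full. ∎

## 4 Identifying the manifolds

A full necklace-$k$ manifold is described by a pairing of the $2k$ faces of a dipyramid. There are at most $135135$ pairings for each $k\le7$. They are enumerated and analysed with Regina and SnapPy in [GHMTY, §5], with the following outcome.

**Proposition 4.1** (computer verification, [GHMTY]). *Let $W$ be a full necklace-$k$ manifold with $4\le k\le7$. Every hyperbolic manifold obtained by filling non-preferred boundary tori of $W$ and taking the interior is a Dehn filling of a manifold in Table 1.*

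*Proof of Theorem 1.1.* The maximal horocusp of the given cusp has volume at most $2.62$. Corollary 2.2 gives a relation of $g$-length at most $7$. Now apply Theorem 1.2 and Proposition 4.1. ∎

## 5 A relation without the computer

This section is not needed for Theorem 1.1. Taking $k=8$ below gives the bound $1.917\ldots$, so Proposition 2.1 can be dispensed with when $\operatorname{vol}(\kappa)\le1.9$.

**Proposition 5.1.** *If $k\ge3$ and no relation has $g$-length less than $k$, then*
$$\operatorname{vol}(\kappa)\ge\pi\left(\frac{\pi}{\sqrt3}-1\right)\left(1-\frac2k\right).$$

*Proof.* Take the view from $H$ with $gH$ centred at $0$, and fix a square $Q\subset\mathbb C$. For $h\in\mathrm{PSL}_2\mathbb C$, let $u(U)$ be the reciprocal of the diameter of $hU$. Define a finite subgraph $\mathcal G_h$ of the tie graph as follows. Its vertices are the $U$ with $u(U)\le1$ and $hU$ centred in $Q$. Its edges are the ties $[A,B]$ between them with
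$$u(A)+u(B)+\sqrt{3u(A)u(B)}>1.$$

For almost every $h$, no three of the centres are collinear. We claim that projection then embeds $h\mathcal G_h$ in the plane. Suppose that, after applying $h$, an edge $t=[A,B]$ passes over an edge $s$. Put $Z=h^{-1}H$. Then $s$ meets the half-plane bounded by $t$ opposite to the centre of $Z$. So some end $U$ of $s$ has $\theta_t(Z,U)\ge150^\circ$. With signed distances, (1) holds for $Z$ too, and $u=\lambda(Z,\cdot)^2$. Hence $u(U)\ge u(A)+u(B)+\sqrt{3u(A)u(B)}>1$, a contradiction.

Thus $\mathcal G_h$ is planar and has girth at least $k$. By Euler's formula, its numbers $n_0$ of vertices and $n_1$ of edges satisfy $n_0\ge(1-2/k)n_1$. These numbers depend only on $h\Gamma$, so we integrate over $\mathrm{PSL}_2\mathbb C/\Gamma$.

Haar measure is a multiple of Lebesgue measure in the coordinates $h(\infty),c,d$, where $(c,d)$ is the bottom row of $h$. We have $u(H)=|c|^2$ and $u(gH)=|d|^2$. Horoballs correspond to $\Gamma/\Pi$, and modulo $\Pi$ the entry $d$ ranges over a torus of area $2|c|^2\operatorname{vol}(\kappa)$. Ties correspond to $\Gamma$. Unfolding gives, up to a common constant and as $Q$ grows,
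$$\int n_0=\pi\operatorname{vol}(\kappa)\operatorname{area}(Q),\qquad\int n_1=(\pi^2\rho+o(1))\operatorname{area}(Q).$$
Here $\rho$ is the area of $\{(u,v)\in[0,1]^2:u+v+\sqrt{3uv}>1\}$. In polar coordinates for $(\sqrt u,\sqrt v)$,
$$\rho=1-\int_0^{\pi/2}\frac{\sin\phi\cos\phi}{(1+\sqrt3\sin\phi\cos\phi)^2}\,d\phi=\frac{\pi}{\sqrt3}-1.$$
The proposition follows. ∎
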